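\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\w}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\Baire}{\mathcal N}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\ATR}{\mathsf{ATR}_0}
\newcommand{\Ztwo}{\mathsf Z_2}
\newcommand{\Pind}{\Pi^1_1\text{-}\mathsf{IND}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\cmp}{^{\complement}}
\newcommand{\tle}{\triangleleft}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\cl}{cl}

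\begin{document}

\title{The exact strength of Borel Wadge determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Day, Greenberg, Harrison-Trainor and Turetsky proved Borel Wadge determinacy in $\ATR+\Pind$. We show that the induction cannot be removed. Over $\RCA$, this system is equivalent to Borel Wadge determinacy, and also to the semi-linear ordering principle for Borel sets. We then pass from sets to functions, and prove in second-order arithmetic that Wadge games between Borel functions into any countable better quasi-order are determined.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For subsets $A$ and $B$ of Baire space $\Baire=\w^\w$, write $A\le_W B$ when $A=F^{-1}[B]$ for some continuous $F$. Wadge \cite{Wadge} studied this relation through the game $G_L(A,B)$. Players I and II take turns producing the digits of reals $x$ and $y$, and II wins when $x\in A\iff y\in B$. In the variant $G_W(A,B)$, player II may also pass, provided she produces infinitely many digits. The determinacy of either game yields the \emph{semi-linear ordering principle} (SLO): $A\le_W B$ or $B\le_W A\cmp$. Which axioms are needed to prove these statements for Borel sets?

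They follow from Borel determinacy, which by Friedman \cite{Friedman} lies far beyond second-order arithmetic $\Ztwo$. Louveau and Saint Raymond \cite{LSR1,LSR2} found a proof within $\Ztwo$. Cord\'on-Franco, Lara-Mart\'in and Loureiro \cite{CLL1,CLL2} calibrated the lowest levels of the Borel hierarchy; in particular, the determinacy of $G_L$ for closed sets is equivalent to $\ATR$. The best upper bound for all Borel sets is $\ATR+\Pind$. It is due to Day, Greenberg, Harrison-Trainor and Turetsky \cite{DGHT}, who raise the question of the weakest system that proves determinacy or SLO. They invoke induction only to find a minimal class containing a given set, so one might expect $\ATR$ to suffice. It does not.

\begin{theorem}\label{thm:main}
The following are equivalent over $\RCA$.
\begin{enumerate}
\item $\ATR+\Pind$.
\item $G_L(A,B)$ is determined for all Borel $A,B$.
\item $G_W(A,B)$ is determined for all Borel $A,B$.
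\item SLO holds for Borel sets.
\item SLO holds for finite Boolean combinations of open sets.
\item $G_L(A,B)$ is determined whenever $A,B$ are differences of two closed sets.
\item SLO holds, with Lipschitz reductions, for differences of two closed sets.
\end{enumerate}
Over $\ACA$, they are also equivalent to SLO for Borel subsets of Cantor space.
\end{theorem}

Since $\ATR+\Pind$ proves the consistency of $\ATR$ (see \cite{Sim82} and \cite[\S IX.4]{Sim}), none of these statements is provable in $\ATR$. The classes in (5) and (6) are sharp: $\ATR$ suffices for $G_L$ on closed sets, and SLO at each fixed finite level $k\ge2$ of the difference hierarchy is equivalent to $\ATR$ (Proposition~\ref{prop:fixed}). The implication from (1) to (2) is the theorem of \cite{DGHT}. One step of its proof uses more comprehension than is available (Remark~\ref{rmk:gap}), and we supply a replacement.

Our second result extends determinacy from sets to functions. Let $f,g$ map $\Baire$ to a quasi-order $Q$. In the games $G_L(f,g)$ and $G_W(f,g)$, player II wins when $f(x)\le_Q g(y)$. For a better quasi-order (bqo) $Q$, these games underlie the theorem of van Engelen, Miller and Steel \cite{EMS} that the Borel functions into $Q$ form a bqo, and through it their classification by Kihara and Montalb\'an \cite{KM}. That work rests on Borel determinacy. The classification in \cite{DGHT} is confined to two values, and we know of no earlier proof of determinacy in $\Ztwo$ even for three incomparable values.

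\begin{theorem}[$\Ztwo$]\label{thm:bqo}
Let $Q$ be a countable bqo and let $f\colon\Baire\to Q$ be Borel. Let $(B_q)_{q\in Q}$ be analytic sets with $B_q\subseteq B_p$ whenever $p\le_Q q$. Then the game in which the players alternately produce the digits of $x$ and $y$, and II wins when $y\in B_{f(x)}$, is determined. In particular, $G_L(f,g)$ and $G_W(f,g)$ are determined for every Borel $g\colon\Baire\to Q$.
\end{theorem}

Some hypothesis on $Q$ is needed: for an infinite antichain the statement implies full Borel determinacy (Proposition~\ref{prop:antichain}). We do not determine the exact strength of Theorem~\ref{thm:bqo}.

The proof of Theorem~\ref{thm:bqo} uses a many-valued form of the Louveau--Saint Raymond separation theorem. We obtain it by combining Louveau's closure operators \cite{Louveau} with the true stages of Debs and Saint Raymond \cite{DSR} and Montalb\'an \cite{Montalban}, in a construction modelled on Ash's \cite{Ash}. Lecomte combined these tools earlier \cite{Lec1,Lec2}, and in \cite{Lec2} extended the separation theorem for the Borel classes to sequences of sets. Kihara and Sasaki \cite{KS} extended Louveau's effective theorem to functions.

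\section{Preliminaries}

\subsection{Games and reductions}
We write $\s\preceq\tau$ when $\tau$ extends $\s$, and concatenate by juxtaposition. The set of reals extending $\s$ is $[\s]$, and the set of paths through a tree $T$ is $[T]$. We let $C_\s=\{x:\s x\in C\}$ and $f_\s(x)=f(\s x)$. Adding $1$ to every entry of $x$ gives $x^+$, and similarly for strings.

A continuous $F$ is coded by a monotone map $\hat F$ on strings, so $F(x)$ is computable from $F\oplus x$. It is \emph{Lipschitz} if $x\rest k$ determines $F(x)\rest k$, and a \emph{contraction} if $x\rest k$ determines $F(x)\rest(k+1)$. A contraction can serve as a strategy for either player, whoever is to move. With $\seq{a,y}=a(0)y(0)a(1)y(1)\cdots$, the map $y\mapsto\seq{a,y}$ is a contraction.

\subsection{Second-order arithmetic}
We use the following standard facts \cite[Chapters V and VIII]{Sim}. In $\ACA$, every $\Sigma^1_1$ formula $\varphi(n)$ is equivalent to $[T_n]\ne\emptyset$ for some sequence of trees. Over $\RCA$, the system $\ATR$ is equivalent to $\Sigma^1_1$ separation. It proves open determinacy, $\Sigma^1_1$ choice, and \emph{hyperarithmetic choice}: if $\psi$ is $\Pi^1_1$ and for each $i$ some $a\in\Delta^1_1(r)$ satisfies $\psi(i,a)$, then there is a sequence of such witnesses. Finally, $\ATR+\Pind$ proves that every nonempty $\Pi^1_1$ subclass of a well-ordering has a least element \cite{Sim82}.

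A \emph{$D_k$-code} is a map $h\colon\w^{<\w}\to\{0,\dots,k\}$ that does not increase along extensions. It codes the set of $x$ such that $\lim_j h(x\rest j)$ is odd. Thus $D_1$ is the class of closed sets, $D_2$ is the class of differences of two closed sets, and statement (5) is about $\bigcup_k D_k$. Below $\ATR$ there are several ways to interpret Borel codes. We ask only that a principle for Borel sets include its instances for the explicitly coded sets that we use.

\section{Reversals}

\subsection{Arithmetic transfinite recursion}

\begin{proposition}[$\RCA$]\label{prop:atr}
SLO for $D_2$ sets implies $\ATR$.
\end{proposition}

\begin{proof}
Let $S_n,T_n$ be trees such that for each $n$, at most one of them has a path. Let
\[
A=\{n\,\s^+\,0\,y:\ \s\in S_n,\ y\in[T_n]\}.
\]
This set has a $D_2$-code: the value is $2$ until the separating $0$ appears, then $1$ as long as the string has the displayed form with $y$ on $T_n$, and then $0$.

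Suppose that $F$ reduces $\{0^\w\}$ to $A\cmp$. Then $z=F(0^\w)$ lies outside $A$, and is a limit of points of $A$. Let $n=z(0)$. Some point of $A$ begins with $n$, so $T_n$ has a path. If $z$ had a $0$ after its first entry, it would be in $A$, since $[T_n]$ is closed. So $z=nx^+$ for some $x$, and $x\in[S_n]$. This is a contradiction.

By SLO, some $F$ reduces $A$ to $\{0^\w\}$. Let $\psi(n)$ be the $\Pi^0_1$ statement that $\hat F(n\s^+)$ consists of zeros for all $\s\in S_n$. If $T_n$ has a path, then each such $n\s^+$ extends to a point of $A$, so $\psi(n)$ holds. If $x\in[S_n]$, then $nx^+\notin A$, so $\psi(n)$ fails.

Given a $\Sigma^0_1$ formula $\varphi(n)$, we can choose the trees so that $T_n$ has a path exactly when $\varphi(n)$ holds, and $S_n$ has a path exactly when it fails. Then $\varphi$ is equivalent to $\psi$, and recursive comprehension applies. So $\ACA$ holds. Now $\{n:\psi(n)\}$ exists for any choice of trees, which gives $\Sigma^1_1$ separation.
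\end{proof}

\subsection{Cuts}
A failure of induction gives a finite sequence of increasingly hard problems, with no last solvable one.

\begin{lemma}[$\ACA$]\label{lem:cut}
Suppose that $\Pind$ fails. There are trees $T_0,T_1,\dots$ and a number $N$ such that:
\begin{enumerate}
\item[(a)] the class $I=\{n:[T_n]\ne\emptyset\}$ contains $0$, is closed downwards and under successor, and omits $N$;
\item[(b)] for every real $Z$ there are $n$ and $x\in[T_n]$ such that $Z\oplus x$ computes no path through any $T_m$ with $m>n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi$ be $\Pi^1_1$, true of $0$, preserved by successor, and false of $N$. The $\Sigma^1_1$ formula $\neg\psi(\max(N-n,0))$ has the same three properties. Represent it by trees $T_n'$, and let the paths of $T_n$ be the joins of paths through $T'_0,\dots,T'_n$. This gives (a).

For (b), fix $x_0\in[T_0]$. The set of $n$ such that $Z\oplus x_0$ computes a path through $T_n$ is arithmetical, nonempty and bounded. Take its greatest element $n$, and such a path $x$.
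\end{proof}

\subsection{Continuous reductions}
We build two sets that climb the difference hierarchy along $I$. A reduction in one direction would bound $I$, and a reduction in the other would contradict Lemma~\ref{lem:cut}(b).

\begin{proposition}[$\ACA$]\label{prop:wadge}
SLO for $\bigcup_k D_k$ implies $\Pind$.
\end{proposition}

\begin{proof}
Write each $z\in\Baire$ as $2x+u$, pointwise, with $u\in2^\w$. Let $\#u$ be the number of ones in $u$. Put $e_{T,k}(z)=\max(k-\#u,0)$ if $x\in[T]$, and $e_{T,k}(z)=0$ otherwise. The same formula on strings is a $D_k$-code for
\[
E(T,k)=\{z: e_{T,k}(z)\text{ is odd}\}.
\]

\begin{claim}\label{clm:count}
Let $x\in[T]$ and $\#u\le k$. If, on a neighbourhood $V$ of $2x+u$, a continuous $F$ reduces $E(T,k)$ to $E(T',k')$ or to its complement, then $k-\#u\le k'$.
\end{claim}

We show by arithmetical induction on $j\le k-\#u$ that there is a finitely supported $v$ with $\#v=\#u+j$, $2x+v\in V$, and $e_{T',k'}(F(2x+v))\le k'-j$. Given $v$ for some $j<k-\#u$, change one of its zeros to a one. Do this so far out that we stay in $V$, and that the code for $E(T',k')$ has already reached its limit on the image. Then $e_{T',k'}\circ F$ does not increase. Its parity changes, because $e_{T,k}$ has dropped by exactly one, so it decreases. The case $j=k-\#u$ proves the claim.

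\smallskip
Suppose that $\Pind$ fails, and apply Lemma~\ref{lem:cut}. Let
\[
A=\bigcup_{j}\ \bigcup_{n<N}0^j\seq{n+1}\,E(T_n,n),\qquad B=\bigcup_{n<N}\seq{n}\,E(T_n,n+2).
\]
Both have $D_{2N+2}$-codes, taking the value $2N+2$ until $n$ is revealed.

Suppose that $F$ reduces $A$ to $B$. By continuity at $0^\w$, it maps some $[0^j]$ into some $[\seq m]$. Since $1\in I$, the set $A$ meets $[0^j]$. So $B$ meets $[\seq m]$, and hence $m\in I$. Then $m+3\in I$, and $F$ induces a reduction of $E(T_{m+3},m+3)$ to $E(T_m,m+2)$. This contradicts Claim~\ref{clm:count}.

Suppose that $F$ reduces $B$ to $A\cmp$. Take $n$ and $x$ from Lemma~\ref{lem:cut}(b) for $Z=F$. Choose $u\in\{0^\w,10^\w\}$ so that $n+2-\#u$ is even, and let $p=\seq n(2x+u)$. Then $p\notin B$, so $F(p)=0^j\seq{m+1}z$ with $z\in E(T_m,m)$. In particular $\lfloor z/2\rfloor$ is a path through $T_m$, computable from $F\oplus x$. A neighbourhood of $p$ is mapped into $[0^j\seq{m+1}]$, so Claim~\ref{clm:count} gives $m\ge n+2-\#u>n$. This contradicts the choice of $x$.
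\end{proof}

\subsection{Lipschitz reductions}
For Lipschitz maps, delay can take the place of mind-changes.

\begin{proposition}[$\ACA$]\label{prop:lip}
SLO with Lipschitz reductions, for $D_2$ sets, implies $\Pind$.
\end{proposition}

\begin{proof}
For a tree $T$, let
\[
M(T)=\{0^\w\}\cup\{iz:\ i>0,\ z\ne x^+\text{ for all }x\in[T]\}.
\]
This set is not open. Its limit points outside it are exactly the points $ix^+$ with $i>0$ and $x\in[T]$. For nonempty $\tau$, the set $M(T)_\tau$ is open or closed. Suppose that $\Pind$ fails, apply Lemma~\ref{lem:cut}, and let
\begin{align*}
A&=\{n\,\s\,z:\ n<N,\ |\s|=n+2,\ z\in M(T_n)\},\\
B&=\{i\,n\,\s\,z:\ i\in\w,\ n<N,\ |\s|=n,\ z\in M(T_n)\}.
\end{align*}
Both have $D_2$-codes. The set $A_\tau$ is open or closed once $|\tau|\ge\tau(0)+4$, and $B_\tau$ is open or closed once $|\tau|\ge\tau(1)+3$.

Suppose that a Lipschitz $F$ reduces $A$ to $B$. Take $n$ and $x$ from Lemma~\ref{lem:cut}(b) for $Z=F$, and let $\rho=n0^{n+2}$. Then $F$ maps $[\rho]$ into some $[\tau]$ with $|\tau|=n+3$. Since $A_\rho=M(T_n)$ is neither open nor closed, the same is true of $B_\tau$. So $m=\tau(1)>n$. The point $p=\rho1x^+$ is a limit point of $A$ outside $A$, so $F(p)$ is a limit point of $B$ outside $B$. It therefore ends in $y^+$ for some $y\in[T_m]$, contrary to the choice of $x$.

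Suppose that a Lipschitz $F$ reduces $B$ to $A\cmp$. It maps $[\seq0]$ into some $[\seq n]$. As $B_{\seq0}$ is not open, $A_{\seq n}$ is not closed, so $n\in I$. Let $m=n+2\in I$ and $\rho=0m0^m$. Then $B_\rho=M(T_m)$ is neither open nor closed. But $F$ maps $[\rho]$ into some $[\tau]$ with $\tau(0)=n$ and $|\tau|=n+4$, and $A_\tau$ is open or closed. This is a contradiction.
\end{proof}

\subsection{Cantor space}

\begin{proposition}[$\ACA$]\label{prop:cantor}
SLO for finite Boolean combinations of $F_\sigma$ subsets of $2^\w$ implies $\ATR+\Pind$.
\end{proposition}

\begin{proof}
Say that a set has \emph{index $k$} if it is $\{z:\limsup_j h(z\rest j)\text{ is odd}\}$ for some $h$ with values in $\{0,\dots,k\}$. Such a set is a Boolean combination of $F_\sigma$ sets, and its complement has index $k+1$. Its continuous preimages have index $k$: at each step output the largest new value of $h$, or $0$ if there is none. Let
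\[
P_k=\{u\in\{0,\dots,k\}^\w:\limsup u\text{ is odd}\}.
\]
On no cylinder does $P_k$ have index $k-1$: given $h$, continue the cylinder by $u(j)=h(u\rest j)+1$. The set $P_1$ is $G_\delta$ and not $F_\sigma$.

For $x\in\Baire$ let $\tilde x=0^{x(0)}10^{x(1)}1\cdots$. Let $E^*(T,k)=\{\tilde x:x\in[T]\}\times P_k$, viewed inside $2^\w$ through a computable homeomorphism. It has index $k$. Indeed, whenever the first coordinate completes another digit of a string on $T$, output the largest entry of $u$ since the previous such time; otherwise output $0$.

\smallskip
\emph{Separation.} Let $S_n,T_n$ be as in Proposition~\ref{prop:atr}. Write $J(C,D)=\bigcup_j(0^j10\,C\cup0^j11\,D)$, and let
\[
U=J(P_1,P_1\cmp),\quad A_n=\{0^\w\}\cup J\big(E^*(S_n,1),E^*(T_n,1)\cmp\big),\quad A=\bigcup_n0^n1\,A_n .
\]
Each $A_n$ is $F_\sigma$ or $G_\delta$, while $U$ is neither on any neighbourhood of $0^\w$. A reduction of $U$ to $A\cmp$ would send $0^\w$ into $A$, and so would send a neighbourhood of $0^\w$ into some $[0^n1]$. This is impossible, so some $F$ reduces $A$ to $U$.

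The point $F(0^n10^\w)$ lies in $U$, so it begins with a string $0^j1\,i(n)$. Near $0^\w$, the set $A_n$ is $G_\delta$ if $i(n)=0$, and $F_\sigma$ if $i(n)=1$. Hence $i(n)=0$ if $S_n$ has a path, and $i(n)=1$ if $T_n$ has one. This proves $\Sigma^1_1$ separation.

\smallskip
\emph{Induction.} Suppose that $\Pind$ fails, and apply Lemma~\ref{lem:cut}. For $n<N$ choose distinct binary strings $\bar n$ of a common length, each beginning with $1$. Let
\[
A=\bigcup_j\bigcup_{n<N}0^j\bar n\,E^*(T_n,n),\qquad B=\bigcup_{n<N}\bar n\,E^*(T_n,n+2).
\]
As in Proposition~\ref{prop:wadge}, a reduction of $A$ to $B$ maps some $[0^j]$ into some $[\bar m]$ with $m\in I$. It then reduces $P_{m+3}$ to a set of index $m+2$, which is impossible.

If $F$ reduces $B$ to $A\cmp$, take $n$ and $x$ from Lemma~\ref{lem:cut}(b). The point $p=\bar n(\tilde x,0^\w)$ is not in $B$, so $F(p)$ lies in some $0^j\bar m\,E^*(T_m,m)$ and computes a path through $T_m$. On a cylinder, $P_{n+2}$ reduces to $E^*(T_m,m)\cmp$, which has index $m+1$. So $m>n$, a contradiction.
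\end{proof}

\section{The upper bound}

\subsection{Described classes}
We import two facts about the \emph{acceptable} class descriptions of \cite{DGHT}, numbered as in the arXiv version of November 2022. We write $\Gamma$ both for a description and for its class of sets, and $\check\Gamma$ for the dual, which is also acceptable.

\begin{fact}[$\ATR$; {\cite[\S3.3, Theorem 5.1, Corollary 5.3, \S\S6.1--6.2]{DGHT}}]\label{fact:sep}
An acceptable $\Gamma$ is closed under continuous preimages, and computes a Borel set $F_\Gamma\in\Gamma\setminus\check\Gamma$ with the following properties.
\begin{enumerate}
\item[(a)] Every $C\in\Gamma$ is $\{y:\seq{a,y}\in F_\Gamma\}$ for some $a$ hyperarithmetic in $\Gamma$ and a Borel code for $C$.
\item[(b)] Disjoint Borel sets $C_0,C_1$ uniformly determine an open game. If the open player wins, then some set in $\Gamma$ contains $C_0$ and misses $C_1$. A winning strategy for the closed player computes a Lipschitz map sending $F_\Gamma$ into $C_1$ and $F_\Gamma\cmp$ into $C_0$.
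\end{enumerate}
In particular, ``$C\notin\Gamma$'' is $\Sigma^1_1$: it says that the closed player wins for $(C,C\cmp)$.
\end{fact}

\begin{fact}[$\ATR+\Pind$; {\cite[Theorem 6.8 and its proof]{DGHT}}]\label{fact:class}
For every Borel $B$ there is an acceptable $\Gamma$ such that $\{A:A\le_W B\}$ is either $\Gamma$ or $\Gamma\cap\check\Gamma$. In the second case there are acceptable $\Theta_n$ with $\Theta_n\subseteq\check\Theta_{n+1}$ and $B\notin\bigcup_n\Theta_n$, and a countable open cover of $\Baire$ on each member of which $B$ agrees with a set in $\bigcup_n\Theta_n$.
\end{fact}

\begin{lemma}[$\ATR$]\label{lem:unif}
Let $(\Theta_n)$ be acceptable, and let $(C^i)$ and $(D^i)$ be sequences of Borel sets with $C^i\in\bigcup_n\Theta_n$ and $D^i\notin\bigcup_n\Theta_n$. There is a sequence of contractions reducing $C^i$ to $(D^i)\cmp$.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:sep}(a) and hyperarithmetic choice, there are sequences $n_i$ and $a_i$ such that $C^i$ is the $a_i$-section of $F_{\Theta_{n_i}}$. By Fact~\ref{fact:sep}(b) and $\Sigma^1_1$ choice, there is a sequence of Lipschitz maps $g_i$ reducing $F_{\Theta_{n_i}}$ to $(D^i)\cmp$. Take $y\mapsto g_i(\seq{a_i,y})$.
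\end{proof}

\subsection{Determinacy}

\begin{remark}\label{rmk:gap}
In the second case of Fact~\ref{fact:class}, the proof of \cite[Theorem 6.10]{DGHT} forms the tree $\{\s:B_\s\notin\bigcup_n\Theta_n\}$ by $\Delta^1_1$ comprehension. In general this tree is only $\Sigma^1_1$. For example, let the $\Theta_n$ be alternately the open and the closed sets, and let $B=\bigcup_n\seq nM(T_n)$ for an arbitrary sequence of trees. Then $\seq n$ is on the tree exactly when $T_n$ has a path. The proof below finds the rank of the tree without forming it.
\end{remark}

\begin{proposition}[$\ATR+\Pind$]\label{prop:det}
For Borel $A$ and $B$, the games $G_L(A,B)$ and $G_W(A,B)$ are determined.
\end{proposition}

\begin{proof}
Suppose first that $A\not\le_W B$. By Fact~\ref{fact:class} there is an acceptable $\Gamma$ with $B\in\Gamma$ and $A\notin\Gamma$. By Lemma~\ref{lem:unif}, player I wins $G_L(A,C)$ for every $C\in\Gamma$, and in particular for $C=B$. For $G_W$, let $C_0$ and $C_1$ be the sets of plays of II, with passes coded as digits, that produce a real in $B$ and in $B\cmp$ respectively. If the closed player won for $(C_0,C_1)$, then deleting passes would give $F_\Gamma\cmp\le_W B$, which is impossible. So some $C\in\Gamma$ contains $C_0$ and misses $C_1$. A winning strategy for I in $G_L(A,C)$ wins $G_W(A,B)$.

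Now suppose that $A\le_W B$, so that II wins $G_W(A,B)$. In the first case of Fact~\ref{fact:class} we have $A\cmp\in\check\Gamma$ and $B\notin\check\Gamma$, so II wins $G_L(A,B)$ by Lemma~\ref{lem:unif}. It remains to treat $G_L(A,B)$ in the second case.

Call a set \emph{small} if it belongs to $\bigcup_n\Theta_n$, and \emph{large} otherwise. Complements of small sets are small. Largeness is $\Sigma^1_1$, so for $C\in\{A,B\}$ there are trees $W^C_\s$ which have a path exactly when $C_\s$ is large. The open cover gives a well-founded tree $U$ such that $B_\s$ is small for all $\s\notin U$. Let $L$ be the Kleene--Brouwer ordering of $U$, with a greatest element added.

For $\alpha\in L$ we define a game $R(C,\alpha)$ between a Challenger and a Defender. It starts at the position $(\seq{},\alpha)$. At a position $(\s,\beta)$, the Challenger has two options.
\begin{itemize}
\item He may play some $\beta'<\beta$. The Defender answers with a digit $m$, and the position becomes $(\s m,\beta')$.
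\item He may \emph{stop}. The Defender must then play a path through $W^C_\s$, digit by digit, and loses if she leaves the tree.
\end{itemize}
The game is closed for the Defender, so it is determined, and ``the Challenger wins'' is $\Pi^1_1$. A winning Defender visits only strings $\s$ with $C_\s$ large. A winning Challenger always stops, and does so at a string $\s$ with $C_\s$ small.

The Challenger wins $R(B,\max L)$: he plays $\beta'=\s$ while $\s\in U$, and then stops. So there is a least $\gamma$ for which he wins $R(B,\gamma)$. As $B$ is large, his strategy opens with some $\alpha<\gamma$. By minimality $\gamma=\alpha+1$, and the Defender wins $R(B,\alpha)$. We consider who wins $R(A,\alpha+1)$.

If the Challenger does, then II wins $G_L(A,B)$. She runs his strategy against the digits of player I, obtaining ordinals $\alpha\ge\beta_0>\beta_1>\cdots$. She feeds $\beta_1,\beta_2,\dots$ to the Defender's strategy in $R(B,\alpha)$, and plays the answers. When the Challenger stops, the players have produced $\s$ and $\tau$ with $A_\s$ small and $B_\tau$ large. She finishes with a contraction reducing $A_\s$ to $B_\tau$.

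If the Defender does, then I wins $G_L(A,B)$. He runs the Challenger's strategy in $R(B,\alpha+1)$ against the digits of player II. He feeds all of its ordinals to the Defender's strategy in $R(A,\alpha+1)$, and plays the answers. When the Challenger stops, the players have produced $\s$ and $\tau$ with $A_\s$ large and $B_\tau$ small. He finishes with a contraction reducing $B_\tau$ to $A_\s\cmp$.

In both cases the possible stopping positions form a set, computable from the two strategies. So Lemma~\ref{lem:unif} supplies all the contractions at once.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:det} shows that (1) implies (2) and (3). Each of these implies (4), which implies (5). Also (2) implies (6), which implies (7). Each of (5) and (7) implies $\ATR$ by Proposition~\ref{prop:atr}, and then $\Pind$ by Proposition~\ref{prop:wadge} or~\ref{prop:lip}. SLO for Cantor space follows from (4) by pulling sets back along a retraction $\Baire\to2^\w$, and implies (1) by Proposition~\ref{prop:cantor}.
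\end{proof}

The classification in Fact~\ref{fact:class} implies SLO over $\ATR$, by the first paragraph of the proof of Proposition~\ref{prop:det}. So it too is equivalent to $\Pind$ over $\ATR$.

\subsection{Fixed finite levels}

\begin{proposition}\label{prop:fixed}
For each standard $k\ge2$, SLO for $D_k$ sets is equivalent to $\ATR$ over $\RCA$.
\end{proposition}

\begin{proof}
One direction is Proposition~\ref{prop:atr}. For the other, suppose that $A,B\in D_k$ violate SLO. The classes $D_j$ and $\check D_j$ have acceptable descriptions (example c$'$ in Section~3 of \cite{DGHT}). For each such class $\Gamma$, Lemma~\ref{lem:unif} shows that $A\in\Gamma$ implies $B\in\check\Gamma$, and that $B\in\Gamma$ implies $A\in\Gamma$. So for each $j\le k$, the sets $A,A\cmp,B,B\cmp$ are either all in $D_j$ or all outside it.

As $k$ is standard, there is a least $j$ with $A\in D_j$, and $j>0$. Take $D_j$-codes for $A$ and $A\cmp$. Along every real, one of the two drops below $j$. So $A$ agrees with a $D_{j-1}$ set on a clopen set, and with a $\check D_{j-1}$ set on its complement. Since $B$ is in neither class, both of these sets reduce to $B$. Hence $A\le_W B$, a contradiction.
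\end{proof}

\section{Functions into better quasi-orders}

From now on we argue in $\Ztwo$ with the scheme of dependent choices. This theory is conservative over $\Ztwo$ for $\Pi^1_4$ sentences \cite[\S VII.6]{Sim}, and Theorem~\ref{thm:bqo} is such a sentence.

A countable quasi-order $Q$ is a \emph{bqo} if for every Borel $h\colon[\w]^\w\to Q$ there is a $Z$ with $h(Z)\le_Q h(Z\setminus\{\min Z\})$. By the Galvin--Prikry theorem, which is provable in $\Ztwo$, this agrees with the definition by continuous maps, and every finite quasi-order is a bqo \cite{Sim85}.

Call a set \emph{$\xi$-open} if it is $\boldsymbol\Sigma^0_{1+\xi}$, and \emph{$\xi$-closed} if it is $\boldsymbol\Pi^0_{1+\xi}$. We use two classical facts \cite[22.16, 22.18]{Kechris}. Countably many $\xi$-open subsets of $\Baire$ can be \emph{reduced}, that is, shrunk to disjoint $\xi$-open sets with the same union. They can also be made open in a finer Polish topology all of whose open sets are $\xi$-open.

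\subsection{Descriptions}
The following is a static version of the descriptions in \cite{DGHT}, with arbitrary labels. The normal ones correspond to the tree terms of \cite{KM}.

\begin{definition}
A \emph{description} $\Gamma$ over a countable set $L$ is a well-founded tree in which each node $s$ is either a leaf, labelled by an element of $L$, or has all the children $si$ for $i\in\w$. Each node has a \emph{level} $\xi_s$, which is $\infty$ for leaves and a countable ordinal for inner nodes, and $\xi_s\le\xi_{si}$. The description is \emph{normal} if $\xi_s<\xi_{s0}$ for all inner $s$. We let $o(\Gamma)$ be the level of the root. We write $\Gamma=(\xi;\Gamma_0,\Gamma_1,\dots)$ if the root has level $\xi$ and the subtrees above its children are the $\Gamma_i$.

A \emph{name} assigns to each inner node $s$ disjoint $\xi_s$-open sets $C_{si}$, for $i>0$. It sends each real $x$ from the root to a leaf: from $s$ we move to $si$ if $x\in C_{si}$, and to $s0$ if there is no such $i$. A map $f\colon X\to L$, where $X\subseteq\Baire$, is a \emph{$\Gamma$-function} if for some name, $f(x)$ is the label of the leaf of $x$ for all $x\in X$. We write $\Lambda\le\Gamma$ if every $\Lambda$-function is a $\Gamma$-function.
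\end{definition}

The $\Gamma$-functions are closed under restriction and under composition with continuous maps on the right, and $\Gamma_i\le\Gamma$ for all $i$. For normal $\Gamma$ and countable $\zeta\le o(\Gamma)$, let $\Gamma^{>\zeta}$ be $\Gamma_0$ if $o(\Gamma)=\zeta$, and $\Gamma$ otherwise. Its level exceeds $\zeta$.

\begin{lemma}\label{lem:basic}
Let $\zeta\le o(\Gamma)$ be countable.
\begin{enumerate}
\item[(a)] If countably many $\zeta$-open sets $V_n$ cover $X$, and each $f\rest(X\cap V_n)$ is a $\Gamma$-function, then so is $f\rest X$.
\item[(b)] Let $\Gamma$ be normal and let $V$ be $\zeta$-open. If $f$ is a $\Gamma$-function on $X\cap V$ and a $\Gamma^{>\zeta}$-function on $X\setminus V$, then it is a $\Gamma$-function on $X$.
\item[(c)] There is a $\Gamma$-function $u$ on $\Baire$ such that every $\Gamma$-function on $\Baire$ is $u\circ c$ for some contraction $c$.
\end{enumerate}
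\end{lemma}

\begin{proof}
(a) Reduce the $V_n$, and combine the names by $C_{si}=\bigcup_n(V_n\cap C^n_{si})$.

(b) If $o(\Gamma)>\zeta$, this follows from (a). Otherwise take a name for $f$ on $X\cap V$, and intersect the sets $C_i$ at its root with $V$. The rest of $X$ is covered by the $(\zeta+1)$-open sets $V\cmp$ and $V\setminus\bigcup_{i>0}C_i$. On each of them $f$ is a $\Gamma_0$-function, so (a) applies to $\Gamma_0$.

(c) Let $G_{si}$ consist of the $\seq{a,y}$ such that $y$ lies in the section of a universal $\xi_s$-open set given by the $(s,i)$th column of $a$. Reduce $(G_{si})_{i>0}$ to obtain a name. If $a$ codes a name, then the $a$-sections were already disjoint and are unchanged. So $c(y)=\seq{a,y}$ works.
\end{proof}

\subsection{Proving determinacy}
The proof rests on two results, which occupy Sections~\ref{sec:sep} and~\ref{sec:overlay}. Neither involves an ordering of the labels. For a description $\Upsilon$ labelled by pairs, let $\pi_0\Upsilon$ and $\pi_1\Upsilon$ be obtained by projecting the labels.

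\begin{theorem}\label{thm:sep}
Let $\Gamma$ be a description over $L$, and let $(B_q)_{q\in L}$ be analytic sets. One of the following holds.
\begin{enumerate}
\item[(a)] For every $\Gamma$-function $f$ on $\Baire$ there is a contraction $c$ with $c(x)\in B_{f(x)}$ for all $x$.
\item[(b)] There is a $\Gamma$-function $g$ on $\Baire$ with $y\notin B_{g(y)}$ for all $y$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:overlay}
Let $\Gamma$ and $\Lambda$ be normal. Let $f$ be a $\Gamma$-function and $g$ a $\Lambda$-function on $\Baire$, such that $(f,g)$ takes values in $L$. Then every real has a neighbourhood on which $(f,g)$ is an $\Upsilon$-function, for some normal $\Upsilon$ over $L$ with $\pi_0\Upsilon\le\Gamma$ and $\pi_1\Upsilon\le\Lambda$.
\end{proposition}

Say that $f\colon\Baire\to Q$ is \emph{$\Gamma$-complete} if it is a $\Gamma$-function, and for every $\Gamma$-function $g$ on $\Baire$ there is a contraction $c$ with $g(y)\le_Q f(c(y))$ for all $y$. The last step of the next proof is the argument of Martin and Monk, in the form used in \cite{EMS}.

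\begin{proposition}\label{prop:local}
Let $Q$ be a countable bqo and let $f\colon\Baire\to Q$ be Borel. Every real $x$ has an initial segment $\s$ such that $f_\s$ is $\Gamma$-complete for some $\Gamma$.
\end{proposition}

\begin{proof}
Suppose not. We choose $\s_n\prec x$ and normal $\Gamma^n$ such that $f_{\s_n}$ is a $\Gamma^n$-function. Start with $\s_0=\seq{}$ and $\Gamma^0=(\xi;q_0,q_1,\dots)$, where $q_1,q_2,\dots$ lists $Q$ and all the fibres of $f$ are $\xi$-open.

Given $\s_n$ and $\Gamma^n$, apply Theorem~\ref{thm:sep} to the sets $\{y:q\le_Q f_{\s_n}(y)\}$. Since $f_{\s_n}$ is not $\Gamma^n$-complete, there is a $\Gamma^n$-function $g$ with $g(y)\not\le_Q f_{\s_n}(y)$ for all $y$. Apply Proposition~\ref{prop:overlay} to $(f_{\s_n},g)$, with $L=\{(p,q):q\not\le_Q p\}$. We obtain $\s_{n+1}\prec x$ and a normal $\Upsilon^n$ over $L$, both of whose projections are $\le\Gamma^n$, such that $f_{\s_{n+1}}$ is a $\pi_0\Upsilon^n$-function. Let $\Gamma^{n+1}=\pi_0\Upsilon^n$.

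Let $u_n$ be given by Lemma~\ref{lem:basic}(c) for $\Gamma^n$. If $n<m$, then $\Gamma^m\le\Gamma^{n+1}$, so $u_m$ is a $\pi_0\Upsilon^n$-function. The same name defines a $\pi_1\Upsilon^n$-function, which is a $\Gamma^n$-function and is nowhere $\le_Q u_m$. Hence there is a contraction $c_{n,m}$ with
\[
u_n(c_{n,m}(y))\not\le_Q u_m(y)\quad\text{for all }y.
\]
For $Z=\{n_0<n_1<\cdots\}$ there is a unique sequence of reals satisfying $y_i=c_{n_i,n_{i+1}}(y_{i+1})$, and $y_0$ depends continuously on $Z$. So $h(Z)=u_{n_0}(y_0)$ is Borel, and
\[
h(Z)\not\le_Q u_{n_1}(y_1)=h(Z\setminus\{n_0\})
\]
for all $Z$. This contradicts $Q$ being a bqo.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bqo}]
Consider a position at which I has played $\s$, II has played $\tau$, and $f_\s$ is $\Gamma$-complete. Apply Theorem~\ref{thm:sep} to $\Gamma$ and the sets $(B_q)_\tau$. In case (a), the contraction for $f_\s$ wins for II. In case (b), take a contraction $c$ with $g(y)\le_Q f_\s(c(y))$ for all $y$. Then $\tau y\notin B_{g(y)}\supseteq B_{f_\s(c(y))}$, so $c$ wins for I.

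By Proposition~\ref{prop:local}, every play passes through such a position. Induction on the well-founded tree of earlier positions shows that the whole game is determined.

For $G_L(f,g)$, take $B_q=\{y:q\le_Q g(y)\}$. For $G_W(f,g)$, take the set of plays of II that produce a real $y$ with $q\le_Q g(y)$.
\end{proof}

\subsection{Infinite antichains}

\begin{proposition}\label{prop:antichain}
Let $Q$ be $\w$, ordered by equality. If $G_L(f,g)$ is determined for all Borel $f,g\colon\Baire\to Q$, then all Borel games are determined.
\end{proposition}

\begin{proof}
Let $P\subseteq\Baire^2$ be a Borel payoff set for II. In a new game, I builds reals $(a,c)$ while II builds $(b,a',c')$. If the first nonzero entry of $c$ has value $j+1$, let $f=2+\seq{j,a(j)}$, coding the pair by a number. If $c=0^\w$, let $f=0$. Define $g$ from $(a',c')$ in the same way, except that when $c'=0^\w$ we let $g=0$ if $(a',b)\in P$, and $g=1$ otherwise.

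Suppose that I has a winning strategy, and let II copy $a'=a$ and $c'=c$. Since $f\ne g$, we get $c=0^\w$ and $(a,b)\notin P$. So I wins the original game.

Suppose that II has a winning strategy, and let I play $c=0^\w$. Then $(a',b)\in P$. Also $a'=a$, for if $a'(j)\ne a(j)$, then I could win by putting $j+1$ into $c$ at the next round. So II wins the original game.
\end{proof}

\section{The separation theorem}\label{sec:sep}

We prove Theorem~\ref{thm:sep}. Fix a countable $\delta$ above the levels of all inner nodes of $\Gamma$. By relativising, assume that $\Gamma$ and $\delta$ are computable and that the $B_q$ are uniformly $\Sigma^1_1$. For a leaf $\ell$ with label $q$, write $B_\ell$ for $B_q$.

\subsection{Closures}
For $\eta<\delta$ and a $\Sigma^1_1$ set $U$, let $\cl_\eta U$ be the intersection of all the $\Pi^0_{1+\eta}(\Delta^1_1)$ sets containing $U$. It is $\eta$-closed, and is $\Sigma^1_1$ uniformly in $\eta$ and $U$. The operator $\cl_\eta$ is monotone and idempotent, and shrinks as $\eta$ grows. Let $\cl_\infty U=U$.

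Louveau's theorem \cite{Louveau} says that two $\Sigma^1_1$ sets which are separated by an $\eta$-closed set are separated by a $\Pi^0_{1+\eta}(\Delta^1_1)$ set. It is provable in $\Ztwo$ (see \cite[Theorem 5.2 and \S6.1]{DGHT}). It gives:
\begin{equation}\label{eq:L}
\text{if $O$ is $\Sigma^1_1$ and $\eta$-open, and meets $\cl_\eta U$, then $O$ meets $U$.}
\end{equation}

For a node $r$, let $d(r)$ be the leftmost leaf extending $r$, and put
\[
Z_r=\bigcap\{\cl_{\xi_s}K_{si}:\ s0\preceq r,\ i>0\},\qquad K_r=B_{d(r)}\cap Z_{d(r)}.
\]
This is a recursion on leaves, in which $\ell$ depends on the leaves $d(si)$ with $s0\preceq\ell$ and $i>0$. It is well-founded. Indeed, along an infinite chain of dependencies, each coordinate changes at most once after the earlier ones have settled, which would produce an infinite branch of $\Gamma$. By effective transfinite recursion, the $K_r$ are uniformly $\Sigma^1_1$. Note that $K_{s0}=K_s$, and so $K_s\subseteq\cl_{\xi_s}K_{si}$ for every $i\ge0$.

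\subsection{If $K_{\seq{}}$ is empty}
For each inner node $r$, reduce the complements of the sets $\cl_{\xi_r}K_{ri}$, for $i>0$. This gives a name. We claim that if $r$ is on the path of $y$, then $y\in Z_r\setminus\cl_{\xi_r}K_r$.

This holds at the root. Suppose it holds at $r$. If $y$ moves to $ri$ with $i>0$, then $Z_{ri}=Z_r$ and $y\notin\cl_{\xi_r}K_{ri}$. If $y$ moves to $r0$, then $y$ lies in every $\cl_{\xi_r}K_{ri}$ with $i>0$, so $y\in Z_{r0}$; and $K_{r0}=K_r$. In both cases the claim follows for the child, because closures shrink as the level grows.

At the leaf $\ell$ of $y$ we get $y\in Z_\ell\setminus K_\ell$, so $y\notin B_\ell$. Thus (b) holds.

\subsection{True stages}
Now suppose that $K_{\seq{}}\ne\emptyset$, and fix a name $(C_{si})$ for a $\Gamma$-function $f$. Take the true stage relations $\preceq_\eta$ on $\w^{\le\w}$, for $\eta\le\delta$, relative to an oracle that computes $\delta$ and the name. We use the following properties \cite[\S2.3 and Lemma 7.3]{DGHT}.
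\begin{enumerate}
\item[(T1)] Each $\preceq_\eta$ is a tree ordering, and $\preceq_0$ is extension. The relations shrink as $\eta$ grows, and at a limit we take the intersection.
\item[(T2)] Each real has infinitely many $\prec_\eta$-predecessors.
\item[(T3)] If $\s\preceq_\eta\rho\preceq_\eta\tau$ and $\s\preceq_{\eta+1}\tau$, then $\s\preceq_{\eta+1}\rho$.
\item[(T4)] For each finite $\s$ there is a finite $E_\s\subseteq\delta$ such that for $\eta\notin E_\s$, $\s\preceq_\eta\tau$ implies $\s\preceq_{\eta+1}\tau$.
\item[(T5)] There are sets of strings $W_{si}$ such that $x\in C_{si}$ if and only if some $\s\prec_{\xi_s}x$ is in $W_{si}$.
\end{enumerate}

For finite $\tau$, find the shortest $\rho\preceq_{\xi_s}\tau$ that lies in some $W_{si}$, and let $a_s(\tau)$ be the least such $i$. If there is no such $\rho$, let $a_s(\tau)=0$. Along $\preceq_{\xi_s}$, the value $a_s$ changes at most once, and only from $0$. Moving from each $s$ to its child $s\,a_s(\tau)$ takes us to a leaf $\ell(\tau)$. For a real $x$, and all sufficiently long $\tau\prec_\delta x$, this is the leaf of $x$. Enlarge $E_\tau$ to contain the levels of the inner nodes below $\ell(\tau)$.

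Let $t_\eta(\tau)$ be the first node on the path to $\ell(\tau)$ whose level is at least $\eta$. So $t_0(\tau)$ is the root and $t_\delta(\tau)=\ell(\tau)$. For finite strings, define
\[
\s\tle_\eta\tau\iff\s\prec_\eta\tau\ \text{ and }\ t_\eta(\s)=t_\eta(\tau).
\]
These relations are transitive, and linearly order the predecessors of each string. They shrink as $\eta$ grows, and are continuous at limits because paths in $\Gamma$ are finite. They satisfy (T4), by the enlargement of $E_\s$. They also satisfy (T3). Indeed, suppose that $\s\tle_\eta\rho\tle_\eta\tau$ and $\s\tle_{\eta+1}\tau$. At each node $s$ of level $\eta$ below $t_{\eta+1}(\s)$ we have $a_s(\s)=a_s(\tau)$, and so $a_s(\rho)$ has the same value.

\subsection{If $K_{\seq{}}$ is nonempty}
Fix computable trees $T_\ell$ whose paths project onto the sets $B_\ell$. By recursion on $|\tau|$ we choose a nonempty $\Sigma^1_1$ set $U_\tau$, and strings $c(\tau)$ and $w(\tau)$. Given the earlier choices, let
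\[
R_\eta(\tau)=\begin{cases}U_\s&\text{if $\s$ is the longest $\tle_\eta$-predecessor of $\tau$},\\ K_{t_\eta(\tau)}&\text{if $\tau$ has no $\tle_\eta$-predecessor}.\end{cases}
\]
We maintain the following conditions.
\begin{enumerate}
\item[(i)] $U_\tau\subseteq R_\delta(\tau)$. By induction, this gives $U_\tau\subseteq K_{\ell(\tau)}$.
\item[(ii)] $U_\tau\subseteq\cl_\eta R_{\eta+1}(\tau)$ for all $\eta\in E_\tau$.
\item[(iii)] $U_\tau\subseteq[c(\tau)]$, where $c$ is monotone and $|c(\tau)|=|\tau|+1$.
\item[(iv)] For each $y\in U_\tau$ there is a $v\succ w(\tau)$ with $(y,v)\in[T_{\ell(\tau)}]$. If $\s\tle_\delta\tau$, then $w(\tau)$ properly extends $w(\s)$.
\end{enumerate}

\begin{claim}\label{clm:step}
If the conditions hold for all $\s\prec\tau$, then $R_\eta(\tau)\subseteq\cl_\eta R_{\eta+1}(\tau)$ for all $\eta<\delta$.
\end{claim}

\begin{proof}
Let $t=t_\eta(\tau)$ and $t'=t_{\eta+1}(\tau)$. The nodes $s$ with $t\preceq s\prec t'$ have level $\eta$. So $K_s\subseteq\cl_\eta K_{t'}$ whenever $t\preceq s\preceq t'$. This settles the case in which $\tau$ has no $\tle_\eta$-predecessor.

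Otherwise let $\s$ be the longest one. List $\s$ and its $\tle_{\eta+1}$-predecessors as $\s=\s_0\succ\s_1\succ\dots\succ\s_k$. They all have the same $t_{\eta+1}$, and $\s_j\tle_\eta\tau$ for all $j$. By (T3), every $\tle_{\eta+1}$-predecessor of $\tau$ is on this list.

Suppose that $t_{\eta+1}(\s)\ne t'$. Then $\tau$ has no $\tle_{\eta+1}$-predecessor, so $R_{\eta+1}(\tau)=K_{t'}$. The paths of $\s$ and $\tau$ part at a node $s$ of level $\eta$. As $\s\prec_\eta\tau$, we have $s0\preceq\ell(\s)$ and $si\preceq t'$ for some $i>0$. Hence
\[
U_\s\subseteq K_{\ell(\s)}\subseteq\cl_\eta K_{si}\subseteq\cl_\eta K_{t'}.
\]

Suppose that $t_{\eta+1}(\s)=t'$. If $\s_j\tle_{\eta+1}\tau$ fails, then $\eta\in E_{\s_j}$ by (T4). So by (ii), $U_{\s_j}\subseteq\cl_\eta U_{\s_{j+1}}$ if $j<k$, and $U_{\s_j}\subseteq\cl_\eta K_{t'}$ if $j=k$. Go down the list until reaching either the first $\s_j$ with $\s_j\tle_{\eta+1}\tau$, or $K_{t'}$. The set reached is $R_{\eta+1}(\tau)$, and the claim follows by idempotence.
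\end{proof}

We now choose $U_\tau$, writing $R_\eta$ for $R_\eta(\tau)$. List $\bigcup_{\s\preceq\tau}E_\s$ as $\eta_0<\dots<\eta_{m-1}$, and let $\eta_m=\delta$. By (T4) and continuity at limits, $R_0=R_{\eta_0}$ and $R_{\eta_j+1}=R_{\eta_{j+1}}$. Let $O_0=[c(\tau^-)]$, where $\tau^-$ is $\tau$ without its last entry, or $O_0=\Baire$ if $\tau$ is empty. Let
\[
O_{j+1}=O_j\cap\cl_{\eta_j}R_{\eta_j+1}.
\]
Each $O_j$ is $\Sigma^1_1$ and $\eta_j$-open.

We show that $O_j$ meets $R_{\eta_j}$ for all $j\le m$. This holds for $j=0$, since $R_0$ is $U_{\tau^-}$ or $K_{\seq{}}$. If it holds for $j<m$, then $O_j$ meets $R_{\eta_j+1}$ by Claim~\ref{clm:step} and \eqref{eq:L}. That intersection is contained in $O_{j+1}\cap R_{\eta_{j+1}}$.

Choose $y\in O_m\cap R_\delta$ and $v$ with $(y,v)\in[T_{\ell(\tau)}]$. If $R_\delta=U_\s$ for a longest $\tle_\delta$-predecessor $\s$, then by (iv) we can take $v\succ w(\s)$. Let $c(\tau)=y\rest(|\tau|+1)$ and $w(\tau)=v\rest(|\tau|+1)$. Let $U_\tau$ consist of the points of $O_m\cap R_\delta\cap[c(\tau)]$ that have a witness in $T_{\ell(\tau)}$ extending $w(\tau)$. Then (i)--(iv) hold.

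By (iii), $c$ defines a contraction. Let $x$ be a real with leaf $\ell$. The sufficiently long $\tau\prec_\delta x$ all have $\ell(\tau)=\ell$, so they form an infinite $\tle_\delta$-chain. By (iv), the strings $w(\tau)$ along this chain converge to some $v$ with $(c(x),v)\in[T_\ell]$. So $c(x)\in B_\ell=B_{f(x)}$, and (a) holds. This proves Theorem~\ref{thm:sep}.\qed

\section{Overlaying two descriptions}\label{sec:overlay}

It remains to prove Proposition~\ref{prop:overlay}. The argument is a many-valued counterpart of the stage comparison in \cite[\S4]{DGHT}. As there, levels are lowered by the methods of Hausdorff and Kuratowski at successors, and of Wadge at limits.

Fix a set $L$ of pairs. For normal $\Gamma$ and $\Lambda$, let $\cP(\Gamma,\Lambda)$ be the class of normal $\Upsilon$ over $L$ with $\pi_0\Upsilon\le\Gamma$ and $\pi_1\Upsilon\le\Lambda$. Let $\mu=\min(o(\Gamma),o(\Lambda))$. Below, $\zeta$ and $\lambda$ are countable ordinals $\le\mu$.

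Say that $h$ is \emph{$\zeta$-good} on $X$, for $(\Gamma,\Lambda)$, if countably many $\zeta$-open sets $V$ cover $X$, and on each $X\cap V$ the map $h$ is an $\Upsilon$-function for some $\Upsilon\in\cP(\Gamma,\Lambda)$ with $o(\Upsilon)\ge\zeta$. If $h$ is $\zeta$-good on each piece of a countable, relatively $\zeta$-open cover of $X$, then it is $\zeta$-good on $X$. We suppress $(\Gamma,\Lambda)$ unless the pair changes.

\subsection{Lowering the level}

\begin{lemma}\label{lem:baire}
Let $X$ be $(\zeta+1)$-closed and let $O$ be $\zeta$-open. Suppose that $h$ is $\zeta$-good on $X\cap O$, and is $(\zeta+1)$-good for $(\Gamma^{>\zeta},\Lambda^{>\zeta})$ on $X\setminus O$. Then $h$ is $\zeta$-good on $X$.
\end{lemma}

\begin{proof}
Choose a Polish topology consisting of $\zeta$-open sets, in which $O$ is open, $X$ is $G_\delta$, and the sets in the given cover of $X\setminus O$ are $F_\sigma$. In this topology, let $W$ be the union of all open $V$ such that $h$ is $\zeta$-good on $X\cap V$. Then $O\subseteq W$. By the Lindel\"of property, $h$ is $\zeta$-good on $X\cap W$, say by descriptions $\Upsilon_1,\Upsilon_2,\dots$.

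Suppose that $F=X\setminus W$ is nonempty. It is Polish, so by the Baire category theorem there is an open $V$ such that $F\cap V$ is nonempty and lies in a single set of the cover. On $F\cap V$, the map $h$ is an $\Upsilon_0$-function for some $\Upsilon_0\in\cP(\Gamma^{>\zeta},\Lambda^{>\zeta})$ of level greater than $\zeta$. Let $\Upsilon=(\zeta;\Upsilon_0,\Upsilon_1,\dots)$, padding the list with copies of $\Upsilon_0$ if necessary. This description is normal. Reducing the cover of $X\cap W$ inside $W$ shows that $h$ is an $\Upsilon$-function on $X\cap V$.

Any $\pi_0\Upsilon$-function is a $\Gamma$-function on a $\zeta$-open set, by Lemma~\ref{lem:basic}(a), and is a $\Gamma^{>\zeta}$-function off that set. So $\pi_0\Upsilon\le\Gamma$ by Lemma~\ref{lem:basic}(b). Likewise $\pi_1\Upsilon\le\Lambda$. Hence $V\subseteq W$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $\zeta<\lambda$, and let $X$ be $(\zeta+1)$-closed. If $h$ is $\lambda$-good on $X$, then it is $\zeta$-good on $X$.
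\end{lemma}

\begin{proof}
We use induction on $\lambda$. If $\lambda=\eta+1$, then $\Gamma^{>\eta}=\Gamma$ and $\Lambda^{>\eta}=\Lambda$. So $h$ is $\eta$-good on $X$ by Lemma~\ref{lem:baire} with $O=\emptyset$. If $\zeta<\eta$, apply the inductive hypothesis.

Let $\lambda$ be a limit, and choose $\zeta=\lambda_0<\lambda_1<\cdots$ cofinal in $\lambda$. Let $(O_n)$ be a cover witnessing that $h$ is $\lambda$-good. By subdividing, assume that each $O_n$ is $\lambda_k$-open for some $k$. Let $d_k$ be a complete separable metric whose topology refines the usual one, consists of $\lambda_k$-open sets, and contains those $O_n$ that are $\lambda_k$-open. Arrange also that $X$ is $d_1$-closed.

Suppose that $h$ is not $\zeta$-good on $Y_0=X$. We choose $Y_0\supseteq Y_1\supseteq\cdots$ such that $Y_k$ is $(\lambda_k+1)$-closed and $h$ is not $\lambda_k$-good on $Y_k$. Given $Y_k$, the inductive hypothesis shows that $h$ is not $\lambda_{k+1}$-good on it. Cover $\Baire$ by countably many $\lambda_k$-open sets of diameter at most $2^{-k}$ in each of $d_0,\dots,d_k$. For one of these sets $V$, the map $h$ is not $\lambda_{k+1}$-good on $Y_{k+1}=Y_k\cap V$.

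The sets $Y_k$ are nonempty. So they converge to a point in each metric $d_j$, and to the same point $y$ in all of them. This point is in $X$, and so in some $O_n$, which is open in some $d_j$. Hence $Y_k\subseteq O_n$ for large $k$. But then $h$ is $\lambda_k$-good on $Y_k$, a contradiction.
\end{proof}

\subsection{The induction}
Proposition~\ref{prop:overlay} is the case $\zeta=0$ and $X=\Baire$ of the following.

\begin{lemma}
Let $X$ be $(\zeta+1)$-closed and let $h=(f,g)\colon X\to L$, where $f$ is a $\Gamma$-function and $g$ is a $\Lambda$-function. Then $h$ is $\zeta$-good on $X$.
\end{lemma}

\begin{proof}
We use induction on the pair of ranks of $\Gamma$ and $\Lambda$, for all $\zeta$, $X$ and $h$ at once. If both descriptions are leaves, then $h$ is constant and a leaf describes it.

Otherwise $\mu$ is countable, and by Lemma~\ref{lem:descent} it suffices to treat $\zeta=\mu$. Fix names for $f$ and $g$. Consider the sets $C_i$, for $i>0$, at the root of each of the two descriptions whose level is $\mu$. Let $O$ be the union of all these sets.

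Each $X\cap C_i$ is $(\mu+1)$-closed. On it, the inductive hypothesis applies to $(\Gamma_i,\Lambda)$ or to $(\Gamma,\Lambda_i)$, according to where $C_i$ came from. Both $\cP(\Gamma_i,\Lambda)$ and $\cP(\Gamma,\Lambda_i)$ are contained in $\cP(\Gamma,\Lambda)$. So $h$ is $\mu$-good on $X\cap O$.

On $X\setminus O$, the map $f$ is a $\Gamma^{>\mu}$-function and $g$ is a $\Lambda^{>\mu}$-function. Both descriptions have level greater than $\mu$, and at least one has smaller rank than before. By the inductive hypothesis, $h$ is $(\mu+1)$-good for this pair on $X\setminus O$. Lemma~\ref{lem:baire} completes the proof.
\end{proof}

\end{document}
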